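\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Commensurator rigidity of $\Aut(F_N)$]{A short proof of commensurator rigidity for $\Aut(F_N)$ and its Torelli subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bridson and Wade's theorem that, for $N\ge 3$, the group $\Aut(F_N)$ is the abstract commensurator of itself and of $\IA_N$. The proof uses only textbook material and the contractibility of the spine of Outer space.
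\end{abstract}

\maketitle

\section{Introduction}

The \emph{abstract commensurator} $\Comm(G)$ of a group $G$ consists of the isomorphisms between its finite-index subgroups, taken up to agreement on a subgroup of finite index. Ivanov \cite{Iva} computed this group for mapping class groups. Farb and Handel \cite{FH} proved that $\Out(F_N)$ is its own abstract commensurator when $N\ge4$, and Horbez and Wade \cite{HW} extended this to $N=3$. The corresponding theorem for $\Aut(F_N)$ is due to Bridson and Wade \cite{BW}. In this article we give a direct proof of their theorem and of its two companions, which are Theorems A, B and D of \cite{BW}.

\begin{thmA}[Bridson--Wade]\label{t:aut}
Let $N\ge3$. Every isomorphism between finite-index subgroups of $\Aut(F_N)$ is conjugation by a unique element of $\Aut(F_N)$. Hence the natural map $\Aut(F_N)\to\Comm(\Aut(F_N))$ is an isomorphism.
\end{thmA}

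An element of $F_N$ is \emph{primitive} if it is part of a basis. A \emph{Nielsen automorphism} sends one element $x$ of some basis to $xa$, where $a$ is another element of that basis, and fixes the basis elements other than $x$. Following \cite{BW}, a subgroup of $\Aut(F_N)$ is \emph{ample} if every Nielsen automorphism has a nontrivial power in it. We write $\Comm_{\Aut(F_N)}(\G)$ for the group of automorphisms $\theta$ such that $\G\cap\theta\G\theta^{-1}$ has finite index in both $\G$ and $\theta\G\theta^{-1}$.

\begin{thmA}[Bridson--Wade]\label{t:ample}
Let $N\ge3$ and let $\G<\Aut(F_N)$ be ample. Every isomorphism between finite-index subgroups of $\G$ is conjugation by a unique element of $\Aut(F_N)$. Hence the natural map $\Comm_{\Aut(F_N)}(\G)\to\Comm(\G)$ is an isomorphism.
\end{thmA}

The \emph{Torelli subgroup} $\IA_N$ is the kernel of the action of $\Aut(F_N)$ on $H_1(F_N)$. It is not ample, but the same proof applies to it.

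\begin{thmA}[Bridson--Wade]\label{t:torelli}
Let $N\ge3$. Every isomorphism between finite-index subgroups of $\IA_N$ is conjugation by a unique element of $\Aut(F_N)$. Hence the natural map $\Aut(F_N)\to\Comm(\IA_N)$ is an isomorphism.
\end{thmA}

The proofs in \cite{BW} make the commensurator act on a graph of free factors. They rest on the classification of direct products of $2N-3$ nonabelian free groups in $\Aut(F_N)$ \cite{BW2}, on Bestvina and Bridson's rigidity theorem for the free factor complex \cite{BB}, and on a further rigidity theorem for the subgraph spanned by factors of rank one and two. We need none of these results. Given an isomorphism $f\colon\G_1\to\G_2$, we construct the conjugating automorphism from two observations.

\begin{itemize}
\item $\G_1$ has abelian subgroups whose rank is too large for them to embed in the image of $\G_2$ in $\Out(F_N)$. They therefore meet the kernel of $\G_1\to\G_2\to\Out(F_N)$, which is free and normal. A commutator calculation then shows that $f$ sends a power of each primitive inner automorphism to an inner automorphism.
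\item Conjugation by an inner automorphism, when transported through $f$, becomes a partially defined map that does not change outer classes. Helly's property for trees shows that this map is again given by an inner automorphism. The resulting map $F_N\to F_N$ is the automorphism we want.
\end{itemize}

\subsection{Earlier work behind the proof}

Proving rigidity by recognising the inner automorphisms is the method of Dyer and Formanek \cite{DF}, who showed that every automorphism of $\Aut(F_N)$ is inner. Formanek \cite{For} later characterised $F_N$ among the free normal subgroups of the full group $\Aut(F_N)$. For once-punctured mapping class groups, Mosher and Whyte used top-dimensional homology to recognise the point-pushing subgroup (see \cite{Mos}). Abelian subgroups of maximal rank are central to \cite{FH}, and the ones used here come from \cite{CV} and \cite{BBM}. The groups of transvections in Lemma~\ref{l:normal} are of the kind exploited in \cite{HW,BW2,BW}. Lemma~\ref{l:orbits} is a variation on the standard proof that finitely generated subgroups of free groups have finite width (compare \cite{GMRS}).

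\subsection{Plan of the paper}

Sections~\ref{s:lifting} and~\ref{s:extending} justify the second observation, for all three theorems at once. Section~\ref{s:normal} justifies the first and completes the proofs of Theorems~\ref{t:aut} and~\ref{t:ample}. Section~\ref{s:torelli} supplies the rank count needed for Theorem~\ref{t:torelli}.

\section{Partial conjugations and the Lifting Lemma}\label{s:lifting}

\subsection{Conventions and background}

Throughout, $N\ge3$ and $F=F_N$. We identify $g\in F$ with the inner automorphism $h\mapsto ghg^{-1}$, so that
\[ \phi g\phi^{-1}=\phi(g)\qquad\text{for all }\phi\in\Aut(F). \]
In particular, $\phi$ commutes with $g$ if and only if it fixes $g$. We put $[g,h]=ghg^{-1}h^{-1}$, and \emph{a power} always means a power with nonzero exponent.

We use some standard facts about free groups and trees without further comment \cite{LS,Ser}. A nonabelian subgroup of $F$ has trivial centralizer in $F$. Roots in $F$ are unique, so two endomorphisms of $F$ that agree on a power of each element of a basis are equal. The group $F$ acts freely on its Cayley tree, and the axis of a nontrivial element lies in every subtree that the element preserves. A finitely generated subgroup preserves a subtree on which it has finitely many orbits of vertices. Finitely many subtrees that intersect pairwise have a common vertex (Helly's property).

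Given distinct elements $x,a$ of a basis, the \emph{partial conjugation} $\sigma_{x,a}$ sends $x$ to $axa^{-1}$ and fixes the rest of the basis. For fixed $a$ these $N-1$ automorphisms commute, and
\begin{equation}\label{e:product}
a=\prod_{x\ne a}\sigma_{x,a}.
\end{equation}

\begin{definition}
A subgroup of $\Aut(F)$ is \emph{rich} if it contains a power of every partial conjugation, for every basis.
\end{definition}

By \eqref{e:product}, a rich subgroup contains a power of every primitive element. Finite-index subgroups of $\IA_N$ are rich. So are ample subgroups, because $\sigma_{x,a}$ is the product of the commuting automorphisms $x\mapsto ax$ and $x\mapsto xa^{-1}$, each of which is a Nielsen automorphism for a suitable basis.

\subsection{The Lifting Lemma}

\begin{lemma}[Lifting Lemma]\label{l:lifting}
Let $\Lambda$ be rich, and let $\alpha\colon\Lambda\to\Aut(F)$ be an injective homomorphism with $\alpha(\gamma)\in F\gamma$ for all $\gamma\in\Lambda$. Then there exists $y\in F$ such that $\alpha(h)=yhy^{-1}$ whenever $h\in\Lambda$ is a power of a primitive element.
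\end{lemma}

\begin{proof}
Fix a basis $X$, and choose $n\ge1$ so that $\Lambda$ contains $\sigma_{x,a}^n$ for all distinct $x,a\in X$. By \eqref{e:product} it also contains each $a^n$. For $x\in X$ put
\[ A_x=\langle\, a : a\in X,\ a\ne x\,\rangle,\qquad B_x=\langle\,\alpha(a^n) : a\in X,\ a\ne x\,\rangle. \]
Then $B_x$ is a nonabelian subgroup of $F$, and each $\alpha(\sigma_{x,a}^n)$ fixes it pointwise. Hence each $\sigma_{x,a}^n$ preserves the conjugacy class of every element of $B_x$.

We claim that $B_x$ is conjugate into $A_x$. Suppose that some $b\in B_x$ is not conjugate into a factor of $A_x*\langle x\rangle$. Then $b$ is conjugate to a word $w_1x^{e_1}\cdots w_mx^{e_m}$ with $m\ge1$, $1\ne w_i\in A_x$ and $e_i\ne0$. Up to conjugacy, $\sigma_{x,a}^{k}$ replaces each $w_i$ by $a^{-k}w_ia^{k}$. The conjugacy theorem for free products \cite[Theorem IV.1.4]{LS} says that two words of this shape are conjugate only if their syllables differ by a cyclic permutation. So
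\[ a^{-k}w_1a^k\in\{w_1,\dots,w_m\}\qquad\text{for all }k\in n\Z, \]
and $w_1$ commutes with a power of $a$. There are at least two choices of $a$, so $w_1=1$, a contradiction. Thus every element of $B_x$ fixes a vertex in the Bass--Serre tree of $A_x*\langle x\rangle$. Edge stabilizers are trivial, so two nontrivial elements fixing different vertices would have a hyperbolic product. It follows that $B_x$ fixes a vertex. As it is nonabelian, $B_x\le y_xA_xy_x^{-1}$ for some $y_x\in F$, as claimed.

In the Cayley tree for $X$, the coset $y_xA_x$ is the vertex set of a $B_x$-invariant subtree. The subtrees for $x$ and $x'$ both contain the axis of $\alpha(a^n)$, where $a$ is a third element of $X$. By Helly's property all $N$ subtrees share a vertex $y$, so $B_x\le yA_xy^{-1}$ for every $x\in X$.

Now $\alpha(\sigma_{x,a}^n)$ and $y\sigma_{x,a}^ny^{-1}$ differ by an inner automorphism, and both fix the nonabelian group $B_x$ pointwise. They are therefore equal. By \eqref{e:product} we get $\alpha(a^n)=ya^ny^{-1}$ for all $a\in X$. By uniqueness of roots, the same formula holds for every power of $a$ that lies in $\Lambda$.

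Finally, $y$ is determined by this formula for any two elements of $X$. An elementary Nielsen move alters only one basis element, so it does not alter $y$. Any two bases are joined by a sequence of such moves, so $y$ is independent of $X$.
\end{proof}

\section{Constructing the conjugating automorphism}\label{s:extending}

This section is devoted to the following criterion.

\begin{proposition}\label{p:criterion}
Let $f\colon\G_1\to\G_2$ be an isomorphism between rich subgroups. Suppose that each of $f$ and $f^{-1}$ sends a power of every primitive element into $F$. Then $f$ is conjugation by a unique element of $\Aut(F)$.
\end{proposition}

We want to apply the Lifting Lemma to the map $\gamma\mapsto f^{-1}(gf(\gamma)g^{-1})$, where $g\in F$. To find a rich subgroup on which this is possible, we use a property of partial conjugations that survives the application of $f$.

\begin{definition}
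An automorphism $\psi$ of a group $Q$ is \emph{tame} if, for every finite set $S\subset Q$, there exists $m\ge1$ such that $\bigcup_{k\in\Z}\psi^{mk}(S)$ lies in a finitely generated subgroup of $Q$.
\end{definition}

\begin{lemma}\label{l:orbits}
Let $Q\le F$ contain a power of every primitive element, and let $\psi\in\Aut(F)$ satisfy $\psi(Q)=Q$.
\begin{enumerate}
\item If $\psi$ is a power of a partial conjugation, then $\psi|_Q$ is tame.
\item If $\psi|_Q$ is tame and fixes a nonabelian subgroup pointwise, then every coset $Qg$, $g\in F$, is preserved by a power of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\psi$ be a power of $\sigma=\sigma_{x,a}$. For each $h\in F$ there are conjugates $u_1,\dots,u_r$ of $a^{\pm1}$ such that
\[ \sigma^k(h)=u_1^k\cdots u_r^k\,h\qquad\text{for all }k\in\Z. \]
Indeed, for $h=x^{\pm1}$ we have $\sigma^k(h)=a^k(ha^{-1}h^{-1})^kh$, the other basis elements are fixed, and the property passes to products. Given $S$, choose $m$ so that $u_i^m\in Q$ for all of the finitely many $u_i$ arising from elements of $S$. These $u_i^m$, together with $S$, generate a subgroup of $Q$ containing every $\psi^{mk}(S)$.

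(2) Work in a Cayley tree of $F$. The fixed subgroup of $\psi$ is nonabelian, so it contains elements $u,v$ with disjoint axes. Let $o$ be a vertex on the shortest path between these axes. For any vertex $p$, the segments $[p,up]$ and $[p,vp]$ meet the axes of $u$ and $v$ respectively. So any subtree containing $p$, $up$ and $vp$ contains $o$.

Pick a primitive element $a$, and choose $n\ge1$ so that $Q$ contains
\[ S=\{\,gsa^ns^{-1}g^{-1} : s=1,u,v\,\}. \]
After replacing $\psi$ by a power, we may assume that all the sets $\psi^k(S)$ lie in a finitely generated subgroup $P\le Q$. Let $Y$ be a $P$-invariant subtree with finitely many $P$-orbits of vertices. For each $k$, the subtree $\psi^k(g)^{-1}Y$ is preserved by the three elements $s\psi^k(a^n)s^{-1}$. It therefore contains $p$, $up$ and $vp$, where $p$ is a vertex on the axis of $\psi^k(a)$, and hence it contains $o$.

Thus $\psi^k(g)o\in Y$ for all $k$. Two of these vertices are in the same $P$-orbit, and the action is free, so $\psi^k(g)\in Q\psi^l(g)$ for some $k>l$. Applying $\psi^{-l}$ gives $\psi^{k-l}(g)\in Qg$.
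\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:criterion}]
Let $Q_1=\{h\in\G_1\cap F : f(h)\in F\}$ and $Q_2=f(Q_1)$. Each $Q_i$ is a subgroup of $F$ that is normal in $\G_i$ and contains a power of every primitive element. Moreover
\begin{equation}\label{e:equivariance}
f(\gamma(h))=f(\gamma h\gamma^{-1})=f(\gamma)\big(f(h)\big)\qquad\text{for }\gamma\in\G_1,\ h\in Q_1.
\end{equation}

Fix $g\in F$, and let $\Lambda$ be the group of those $\gamma\in\G_1$ for which $f(\gamma)$ preserves the coset $Q_2g$. If $\sigma\in\G_1$ is a power of a partial conjugation, then $\sigma|_{Q_1}$ is tame by Lemma~\ref{l:orbits}(1). It also fixes a nonabelian subgroup pointwise, since $\sigma$ fixes two elements of a basis. By \eqref{e:equivariance}, $f(\sigma)|_{Q_2}$ has the same two properties, so Lemma~\ref{l:orbits}(2) puts a power of $\sigma$ in $\Lambda$. Thus $\Lambda$ is rich.

For $\gamma\in\Lambda$ and $\psi=f(\gamma)$ we have
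\[ g\psi g^{-1}=g\,\psi(g)^{-1}\,\psi\in Q_2\psi\subset\G_2. \]
So $\alpha(\gamma)=f^{-1}(gf(\gamma)g^{-1})$ defines an injective homomorphism on $\Lambda$ with $\alpha(\gamma)\in Q_1\gamma$. The Lifting Lemma provides $\eta(g)\in F$ such that, for each primitive element $a$,
\begin{equation}\label{e:eta}
g\,f(a^n)\,g^{-1}=f\big(\eta(g)\,a^n\,\eta(g)^{-1}\big)\qquad\text{for all sufficiently divisible }n.
\end{equation}
This condition determines $\eta(g)$ uniquely. Conjugates of primitive elements are primitive, so applying \eqref{e:eta} twice gives $\eta(gg')=\eta(g)\eta(g')$. If $g\in Q_2$, then $f^{-1}(g)$ satisfies the condition. Thus $\eta$ is an endomorphism of $F$ extending $f^{-1}|_{Q_2}$.

By symmetry, there is an endomorphism $\theta$ of $F$ extending $f|_{Q_1}$. Each of $\eta\theta$ and $\theta\eta$ fixes a power of every primitive element, so both are the identity and $\theta\in\Aut(F)$. For $\gamma\in\G_1$, equation \eqref{e:equivariance} says that $\theta\gamma$ and $f(\gamma)\theta$ agree on $Q_1$, hence on $F$. Therefore $f(\gamma)=\theta\gamma\theta^{-1}$. Any automorphism with this property agrees with $f$ on $Q_1$, so it equals $\theta$.
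\end{proof}

\section{Recognising inner automorphisms}\label{s:normal}

It remains to verify the hypothesis of Proposition~\ref{p:criterion}.

\subsection{Free normal subgroups}

\begin{lemma}\label{l:normal}
Let $\G$ be an ample subgroup of $\Aut(F)$ or a finite-index subgroup of $\IA_N$, and let $K$ be a free normal subgroup of $\G$. Suppose that $F=A*\langle x\rangle$, with $x\neq 1$, and that $\phi\in K$ satisfies $\phi(A)=A$ and $\phi(x)\in AxA$. Then $\phi$ is inner.
\end{lemma}

\begin{proof}
For $u\in A$, let $\rho_u$ be the automorphism that fixes $A$ pointwise and sends $x$ to $xu$. Note that $\rho_u\rho_v=\rho_{uv}$. Put
\[ U=\{\,u\in A : \rho_u\in\G\text{ and }xux^{-1}\in\G\,\}. \]
An automorphism $\beta$ of $A$ that fixes $U$ pointwise is trivial. In the ample case, this is because $U$ contains a power of each element of a basis of $A$. In the Torelli case, $U$ contains a power of each element of $[A,A]$, so $\beta$ fixes $[A,A]$ pointwise. Then for each $u\in A$ the element $u^{-1}\beta(u)$ centralizes the nonabelian group $[A,A]$, so it is trivial.

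We claim that $\rho_w\notin K$ when $w\ne1$. Suppose otherwise. Applying the previous paragraph to conjugation by $w$, we find $u\in U$ with $c=[w,u]\ne1$. By normality, $K$ contains both
\[ [\rho_w,\rho_u]=\rho_c\qquad\text{and}\qquad[\rho_w,xux^{-1}]=\rho_w(xux^{-1})\,xu^{-1}x^{-1}=xcx^{-1}. \]
These commute, since $\rho_c$ fixes $xcx^{-1}$. No power of $\rho_c$ is inner, so they generate a copy of $\Z^2$ in the free group $K$. This contradiction proves the claim.

Write $\phi(x)=pxq$ with $p,q\in A$, and define $\beta\in\Aut(A)$ by $\beta(u)=q\phi(u)q^{-1}$. Evaluating on $A$ and on $x$ shows that $\phi\rho_u=\rho_{\beta(u)}\phi$. So for $u\in U$ the group $K$ contains $[\phi,\rho_u]=\rho_{\beta(u)u^{-1}}$, and the claim forces $\beta(u)=u$. Hence $\beta$ is trivial, that is, $\phi(u)=q^{-1}uq$ for all $u\in A$.

Since $\phi(x^{-1})=q^{-1}x^{-1}p^{-1}$, the same argument with $x^{-1}$ in place of $x$ gives $\phi(u)=pup^{-1}$ for all $u\in A$. Thus $q=p^{-1}$, and $\phi$ is conjugation by $p$.
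\end{proof}

\subsection{Counting ranks}

The one substantial theorem that we quote is the following.

\begin{theorem}[Culler--Vogtmann \cite{CV}]\label{t:CV}
The spine $\mathcal K_N$ of reduced Outer space is a contractible simplicial complex of dimension $2N-3$, on which $\Out(F)$ acts simplicially with finite stabilizers.
\end{theorem}

Torsion-free subgroups of $\Out(F)$ act freely on $\mathcal K_N$, so they have cohomological dimension at most $2N-3$. In particular, $\Out(F)$ does not contain $\Z^{2N-2}$.

\medskip
\noindent\textbf{End of the proof of Theorems~\ref{t:aut} and~\ref{t:ample}.}
Let $f\colon\G_1\to\G_2$ be any isomorphism between ample subgroups. Then $K=f^{-1}(\G_2\cap F)$ is a free normal subgroup of $\G_1$, and $\G_1/K$ embeds in $\Out(F)$.

Extend a given primitive element $a$ to a basis $a,x_2,\dots,x_N$. The automorphisms
\[ a\mapsto a,\qquad x_i\mapsto a^{p_i}x_ia^{q_i}\qquad(p_i,q_i\in\Z) \]
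form a group $M\cong\Z^{2N-2}$, and $M\cap\G_1$ has finite index in $M$ because $\G_1$ is ample. This group cannot embed in $\Out(F)$, so there is a nontrivial element $\phi\in M\cap K$. Lemma~\ref{l:normal}, with $x=x_N$ and $A$ generated by the rest of the basis, shows that $\phi$ is inner. As $\phi$ fixes $a$, it is a power of $a$.

So $f$ sends a power of every primitive element into $F$. The same is true of $f^{-1}$, and Proposition~\ref{p:criterion} shows that $f$ is conjugation by a unique $\theta\in\Aut(F)$.

Finite-index subgroups of an ample group $\G$ are ample, so this applies to every isomorphism between two of them. In that case $\theta\in\Comm_{\Aut(F)}(\G)$, because $\theta\G_1\theta^{-1}=\G_2$. The existence and uniqueness of $\theta$ say that $\Comm_{\Aut(F)}(\G)\to\Comm(\G)$ is surjective and injective. This proves Theorem~\ref{t:ample}, and Theorem~\ref{t:aut} is the case $\G=\Aut(F)$. \qed

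\section{The Torelli subgroup}\label{s:torelli}

For $\IA_N$, both ranks in the preceding count drop by one. The upper bound follows at once from Bestvina, Bux and Margalit's theorem that $\IA_N/F$ has an Eilenberg--MacLane space of dimension $2N-4$ \cite{BBM}. We need much less than their theorem, so we include a direct proof. It borrows from \cite{BBM} the idea of labelling edges by cohomology classes and looking at an extremal label.

\begin{proposition}[Bestvina--Bux--Margalit]\label{p:rank}
The group $\IA_N/F$ does not contain $\Z^{2N-3}$.
\end{proposition}

\begin{proof}
We use the usual cube structure on $\mathcal K_N$ (see \cite[Part I]{Vog}). There is one cube $(G,T)$ for each marked graph $G$, with no separating edges and all valences at least three, and each forest $T\subset G$. Its dimension is the number of edges of $T$, and its codimension-one faces are $(G,T-e)$ and $(G/e,T/e)$ for the edges $e$ of $T$. In a cube of dimension $d=2N-3$, the graph $G$ is trivalent and $T$ is a maximal tree.

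Suppose that $\Z^d\cong M\le\IA_N/F$. By Theorem~\ref{t:CV}, $\mathcal K_N/M$ is homotopy equivalent to a $d$-torus, so it carries a nonzero cellular $d$-cycle modulo $2$. The preimage of this cycle is a nonempty set $Z$ of $d$-cubes, made up of finitely many $M$-orbits, such that each codimension-one face of a cube of $Z$ lies in a second cube of $Z$.

Fix $z\in H_1(F;\R)$ with rationally independent coordinates. In each marked graph, $z$ is represented by a unique real $1$-cycle, whose coefficient on an oriented edge we call the \emph{flow} along that edge. No edge separates, so each edge defines a nonzero integral cohomology class and has nonzero flow. Flows are unchanged by collapsing other edges, and by the action of $M$. In particular, there is a largest flow $t$ among the graphs occurring in $Z$.

Consider triples $(G,T,e)$, where $(G,T)\in Z$ and $e$ is an oriented edge outside $T$ with flow $t$. Such triples exist: if an edge $e$ with flow $t$ lies in $T$, then a second cube of $Z$ containing $(G,T-e)$ has the form $(G,T')$ with $e$ outside $T'$. Given a triple, let $v_1,\dots,v_m$ be the vertices of the circuit in $T\cup e$, in order, with $e$ running from $v_m$ to $v_1$. Let $h_i$ be the half-edge at $v_i$ that is not on the circuit, and let $s_i$ be the flow into $v_i$ along $h_i$. The $s_i$ are nonzero and sum to zero, so $m\ge2$ and there is a least index $j$ with $s_j>0$. Choose the triple so that $(m,j)$ is lexicographically minimal.

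If $j=1$, the flow along the circuit from $v_1$ to $v_2$ is $t+s_1>t$, which is impossible. If $j>1$, let $e'$ be the edge of the circuit from $v_{j-1}$ to $v_j$, which lies in $T$. The face $(G/e',T/e')$ lies in a second cube $(G',T')$ of $Z$, obtained by splitting the four-valent vertex of $G/e'$ in one of the other two ways, and $(G',T',e)$ is again a triple. One of these splittings exchanges $h_{j-1}$ and $h_j$, which preserves $m$ and decreases $j$. The other puts $h_{j-1}$ and $h_j$ at the same end of the new edge, which decreases $m$. Both contradict minimality.
\end{proof}

\noindent\textbf{End of the proof of Theorem~\ref{t:torelli}.}
Let $f\colon\G_1\to\G_2$ be an isomorphism between finite-index subgroups of $\IA_N$. Again $K=f^{-1}(\G_2\cap F)$ is free and normal in $\G_1$, and now $\G_1/K$ embeds in $\IA_N/F$.

Extend a given primitive element $a$ to a basis $a,b,x_3,\dots,x_N$. The inner automorphism $a$ and the automorphisms
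\[ a\mapsto a,\qquad b\mapsto b,\qquad x_i\mapsto[a,b]^{p_i}x_i[a,b]^{q_i}\qquad(p_i,q_i\in\Z) \]
generate a subgroup $M\cong\Z^{2N-3}$ of $\IA_N$. By Proposition~\ref{p:rank}, there is a nontrivial element $\phi\in M\cap K$. Lemma~\ref{l:normal}, applied with $x=x_N$ as before, shows that $\phi$ is inner. It fixes $a$, so it is a power of $a$.

The same reasoning applies to $f^{-1}$. By Proposition~\ref{p:criterion}, $f$ is conjugation by a unique element of $\Aut(F)$. Since $\IA_N$ is normal in $\Aut(F)$, conjugation therefore gives an isomorphism $\Aut(F)\to\Comm(\IA_N)$. \qed

\begin{thebibliography}{GMRS98}

\bibitem[BB23]{BB}
M.~Bestvina and M.~R. Bridson, \emph{Rigidity of the free factor complex}, arXiv:2306.05941.

\bibitem[BBM07]{BBM}
M.~Bestvina, K.-U. Bux and D.~Margalit, \emph{Dimension of the Torelli group for $\Out(F_n)$}, Invent. Math. 170 (2007), 1--32.

\bibitem[BW22]{BW2}
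M.~R. Bridson and R.~D. Wade, \emph{Direct products of free groups in $\Aut(F_N)$}, arXiv:2209.01123.

\bibitem[BW23]{BW}
M.~R. Bridson and R.~D. Wade, \emph{Commensurations of $\Aut(F_N)$ and its Torelli subgroup}, arXiv:2306.13437.

\bibitem[CV86]{CV}
M.~Culler and K.~Vogtmann, \emph{Moduli of graphs and automorphisms of free groups}, Invent. Math. 84 (1986), 91--119.

\bibitem[DF75]{DF}
J.~L. Dyer and E.~Formanek, \emph{The automorphism group of a free group is complete}, J. London Math. Soc. (2) 11 (1975), 181--190.

\bibitem[FH07]{FH}
B.~Farb and M.~Handel, \emph{Commensurations of $\Out(F_n)$}, Publ. Math. Inst. Hautes \'Etudes Sci. 105 (2007), 1--48.

\bibitem[For90]{For}
E.~Formanek, \emph{Characterizing a free group in its automorphism group}, J. Algebra 133 (1990), 424--432.

\bibitem[GMRS98]{GMRS}
R.~Gitik, M.~Mitra, E.~Rips and M.~Sageev, \emph{Widths of subgroups}, Trans. Amer. Math. Soc. 350 (1998), 321--329.

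\bibitem[HW20]{HW}
C.~Horbez and R.~D. Wade, \emph{Commensurations of subgroups of $\Out(F_N)$}, Trans. Amer. Math. Soc. 373 (2020), 2699--2742.

\bibitem[Iva97]{Iva}
N.~V. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997), no.~14, 651--666.

\bibitem[LS77]{LS}
R.~C. Lyndon and P.~E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem[Mos03]{Mos}
L.~Mosher, \emph{Homology and dynamics in quasi-isometric rigidity of once-punctured mapping class groups}, arXiv:math/0308065.

\bibitem[Ser80]{Ser}
J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Vog02]{Vog}
K.~Vogtmann, \emph{Automorphisms of free groups and Outer space}, Geom. Dedicata 94 (2002), 1--31.

\end{thebibliography}

\end{document}
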